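\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\subspan}{span}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The piercing threshold for algebraic sets]{A short proof of the piercing threshold for algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altman and Tung determined the asymptotic number of random points of $\F_p^n$ needed to meet every nonempty algebraic set cut out by $s$ polynomials of degree at most $k$. We give a short, elementary proof of their theorem. A double count takes the place of the theory of analytic and partition rank, and the second moment method is applied only to single polynomials. The proof works for every odd prime $p$ and every $k\geq 2$, so the original hypothesis $k<p$ can be dropped.
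\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Fix an odd prime $p$ and integers $k\geq 2$ and $s\geq 1$. Write $V(f_1,\dots,f_s)$ for the set of common zeros in $\F_p^n$ of the polynomials $f_1,\dots,f_s$, and call such a set a \textit{variety}. The nonempty varieties that arise when every $f_i$ has degree at most $k$ form a family $\cF_{k,s}$. A set $M\subseteq \F_p^n$ \textit{pierces} this family if it meets each of its members. Our subject is the size at which a random set begins to do so.

It is easy to guess the answer when $s=1$. Put
\[
D:=\binom nk,\qquad q:=1-\frac1p,\qquad \tau:=\frac{\log p}{\log(1/q)},\qquad\text{so that } q^{\tau}=\frac1p .
\]
There are roughly $p^D$ polynomials of degree at most $k$, and a typical one is nonzero at a random point with probability close to $q$. About $p^Dq^m$ of them should therefore have no zero among $m$ random points, and this quantity equals $1$ at $m=\tau D$. For larger $s$, one can spend $s-1$ of the equations on cutting out a subspace of density $p^{-k(s-1)}$, which thins the sample by the same factor. The theorem of Altman and Tung \cite{AT} says that these considerations give the right constant.

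\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $k\geq 2$ and $s\geq 1$, and set
\[
c_{k,s}:=p^{k(s-1)}\tau=\frac{p^{k(s-1)}\log p}{\log(1+(p-1)^{-1})}.
\]
Let $M$ be a uniformly random $m$-element subset of $\F_p^n$. For each fixed $\eps>0$, as $n\to\infty$,
\[
\PP(M\text{ pierces }\cF_{k,s})=
\begin{cases}
1-o(1) & \text{if } m\geq (c_{k,s}+\eps)\binom nk,\\[2pt]
o(1) & \text{if } m\leq (c_{k,s}-\eps)\binom nk.
\end{cases}
\]
\end{theorem}

In \cite{AT} this is proved under the further assumption $k<p$. The proof below does not need that assumption, and it quotes only Warning's theorem and the inequalities of Chebyshev and Hoeffding.

\subsection{Relation to earlier work}

Altman and Tung treat a polynomial as exceptional when its multilinearisation has low analytic rank. To handle this notion they use an exponential sum estimate of Gowers and Wolf \cite{GW}, Lovett's subadditivity theorem \cite{Lov}, and a count of low rank tensors from \cite{Zheng}. That count rests on the comparison of partition rank with analytic rank due to Moshkovitz and Zhu \cite{MZ}, which has since been sharpened by Chen and Ye \cite{CY}. They then find the threshold for each of several subfamilies of $\cF_{k,s}$. The central step is a second moment calculation over pairs of subspaces of polynomials, in which the pairs are sorted by the size of their overlap and the resulting terms are controlled by a convexity argument.

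We make two changes. First, we treat a polynomial as exceptional simply when the density of its zero set is not close to $1/p$, and we count these polynomials directly, by induction on the degree (Lemma~\ref{lem:count}). No tensors, ranks or characters are then needed. Second, we do not look for the thresholds of the subfamilies. For the lower bound it is enough to miss one hypersurface inside one linear subspace, and for hypersurfaces the correlated pairs are so few that a trivial bound disposes of them. The upper bound is a union bound.

Several ingredients are taken from \cite{AT}: comparing a variety with the one defined by the exceptional polynomials in the span of its equations, counting the sample points on the latter before taking the union bound, and using Warning's theorem together with norm forms to identify the extremal case. That paper also contains an application to Szemer\'edi's theorem with random differences. It uses the more general second moment calculation, and we do not revisit it.

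Lemma~\ref{lem:count} concerns the weight distribution of Reed--Muller codes, and estimates of its kind are well known. The idea of counting biased polynomials through their derivatives is due to Kaufman, Lovett and Porat \cite{KLP}, and is related to work of Bogdanov and Viola \cite{BV}. Over $\F_2$ their method gives a bound of the same shape as ours; see \cite[Section 3.4]{SS}. They approximate a polynomial using a few of its derivatives, whereas we use nearly $n$ derivatives, each of which is itself biased. For related tail bounds on the bias of a random polynomial, see \cite{BHL} and \cite{BOY}.

\subsection{Organisation of the paper}
Section~\ref{s:prelim} contains the counting lemma and three classical facts. In Section~\ref{s:relative} we estimate the density of a variety and prove the lower bound for $s=1$. Theorem~\ref{thm:main} is deduced in Section~\ref{s:proof}.

\subsection{Notation, conventions}
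We write $\mu(A):=|A|/p^n$ for $A\subseteq\F_p^n$. Polynomials are identified with the functions they define on $\F_p^n$, and $P_k$ is the space of those of degree at most $k$. The squarefree monomials are linearly independent as functions, so
\begin{equation}\label{eq:dim}
\binom nk\leq \dim P_k\leq \binom{n+k}{k}\leq (n+1)^k .
\end{equation}
In particular $|P_k|=p^{(1+o(1))D}$. For a subspace $S\leq P_k$, the set of common zeros of its elements is $V(S)$. Thus $\cF_{k,s}$ consists of the nonempty sets $V(S)$ with $\dim S\leq s$.

Asymptotic notation refers to $n\to\infty$ with $p,k,s$ and the constants $\lambda,\sigma$ below held fixed. Error terms are uniform over the polynomials and subspaces under discussion. \textit{With high probability} means with probability $1-o(1)$.

\section{Preliminaries}\label{s:prelim}

Define the \textit{bias} of a polynomial $f$, and the set of biased polynomials, by
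\[
\beta(f):=\mu(V(f))-\frac1p,\qquad B_k(r):=\{f\in P_k: |\beta(f)|\geq p^{-r}\}.
\]
For $r\geq1$, the set $B_k(r)$ contains $0$ and is closed under multiplication by scalars.

For $y\in\F_p^n$ let $\Delta_yf(x):=f(x+y)-f(x)$. This defines a linear map $\Delta_y:P_k\to P_{k-1}$. If $x$ and $y$ are independent and uniform, then so are $x$ and $x+y$. Writing $\mu_a:=\mu(f^{-1}(a))$, we obtain a form of the Weyl differencing inequality:
\begin{equation}\label{eq:weyl}
\EE_y\,\beta(\Delta_yf)=\sum_{a\in\F_p}\mu_a^2-\frac1p=\sum_{a\in\F_p}\Big(\mu_a-\frac1p\Big)^2\geq\beta(f)^2 .
\end{equation}
So a biased polynomial has many biased derivatives. These derivatives almost determine it, which leads to the following bound.

\begin{lemma}[Few biased polynomials]\label{lem:count}
For all positive integers $k,r,n$ we have
\[
\log_p|B_k(r)|=O_k(rn^{k-1}).
\]
\end{lemma}

\begin{proof}
We induct on $k$. A nonconstant affine function has bias $0$, so $|B_1(r)|\leq p$. Now let $k\geq2$, and put $r':=2r+1$ and $t:=n-r'$. We may assume $t\geq1$, since otherwise the claim follows from \eqref{eq:dim}.

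Call a vector $y$ \textit{good} for $f$ if $\Delta_yf\in B_{k-1}(r')$. We count in two ways the tuples $(f,y_1,\dots,y_t)$ in which $f\in B_k(r)$ and the $y_i$ are linearly independent and good for $f$.

First fix $f\in B_k(r)$. Since $\beta\leq1$, \eqref{eq:weyl} shows that the proportion of good vectors is at least $p^{-2r}-p^{-r'}\geq 2p^{-r'}$. So there are at least $2p^t$ of them. When $y_1,\dots,y_t$ are chosen in turn, linear independence excludes at most $p^t$ vectors at each step. Hence $f$ occurs in at least $(p^t)^t$ tuples.

Next fix linearly independent vectors $y_1,\dots,y_t$, for which there are at most $p^{nt}$ choices, and consider the linear map $f\mapsto(\Delta_{y_1}f,\dots,\Delta_{y_t}f)$ on $P_k$. A polynomial in its kernel is constant on the cosets of $\subspan(y_1,\dots,y_t)$, and so is determined by its restriction to a fixed complementary subspace, of dimension $r'$. By \eqref{eq:dim}, the kernel has at most $p^{(r'+1)^k}$ elements. Hence $y_1,\dots,y_t$ are all good for at most $|B_{k-1}(r')|^t\,p^{(r'+1)^k}$ polynomials $f$.

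Comparing the two counts gives
\[
|B_k(r)|\,p^{t^2}\leq p^{nt}\,|B_{k-1}(r')|^t\,p^{(r'+1)^k}.
\]
As $n-t=r'$ and $t\leq n$, it follows that
\[
\log_p|B_k(r)|\leq nr'+n\log_p|B_{k-1}(r')|+(r'+1)^k .
\]
Each term is $O_k(rn^{k-1})$: the first because $k\geq2$, the second by induction, and the third because $r'+1\leq\min(4r,n)$.
\end{proof}

From now on we take $r:=\lceil\sqrt n\rceil$ and write $\eta:=p^{-r}$, $B:=B_k(r)$ and $P:=P_k$. With this choice,
\begin{equation}\label{eq:B}
|B|=p^{o(D)},\qquad \eta D=o(1),\qquad |\beta(f)|<\eta\ \text{ for all } f\in P\setminus B .
\end{equation}

The remaining facts are classical. The first is due to Warning \cite{War}; see also \cite[Theorem 6.11]{LN}.

\begin{lemma}[Warning's theorem]\label{lem:warning}
If $f_1,\dots,f_\ell\in P$ have a common zero, then $\mu(V(f_1,\dots,f_\ell))\geq p^{-k\ell}$.
\end{lemma}

\begin{lemma}[Norm form]\label{lem:norm}
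There is a polynomial of degree at most $k$ on $\F_p^k$ whose only zero is the origin.
\end{lemma}

\begin{proof}
Identify $\F_p^k$ with the field $\F_{p^k}$. Multiplication by $z$ is given by a $k\times k$ matrix over $\F_p$ whose entries are linear in $z$, and it is invertible exactly when $z\neq0$. Take its determinant.
\end{proof}

Finally, Hoeffding's inequality \cite{Hoe} states that a binomial random variable $Z$ with $m$ trials satisfies
\begin{equation}\label{eq:hoeffding}
\PP(|Z-\EE Z|\geq a)\leq 2e^{-2a^2/m}\qquad\text{for all } a>0 .
\end{equation}

\section{Relative density and hypersurfaces}\label{s:relative}

\subsection{Relative density}

The density of $V(S)$ can be read off from the biases of the elements of $S$. This gives the following counterpart of the relative density lemma in \cite[Section 3]{AT}.

\begin{lemma}[Relative density]\label{lem:density}
Let $L\leq S\leq P$ be subspaces with $S\cap B\subseteq L$, and let $h:=\dim S-\dim L$. Then
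\[
\big|\mu(V(S))-p^{-h}\mu(V(L))\big|\leq 2\eta .
\]
\end{lemma}

\begin{proof}
Evaluation at a point $x$ is a linear functional on $S$. So the proportion of $f\in S$ with $f(x)=0$ is $1$ if $x\in V(S)$, and is $1/p$ otherwise. Averaging over $x$ gives $\EE_{f\in S}\,\beta(f)=q\,\mu(V(S))$. The same identity holds for $L$, and $|S|=p^h|L|$, so
\[
q\big(\mu(V(S))-p^{-h}\mu(V(L))\big)=\frac1{|S|}\sum_{f\in S\setminus L}\beta(f).
\]
Every summand has absolute value less than $\eta$, and $q\geq1/2$.
\end{proof}

\subsection{Missing a hypersurface}

We can now prove the lower bound for $s=1$.

\begin{proposition}[An unpierced hypersurface]\label{prop:hyper}
Fix $\sigma\in(0,\tau)$, and choose $j\leq\sigma D$ points of $\F_p^n$ independently and uniformly. With probability $1-o(1)$, uniformly in $j$, there is an $f\in P$ such that $V(f)$ is nonempty and contains none of the points.
\end{proposition}

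\begin{proof}
Let $E_f$ be the event that $f$ is nonzero at all $j$ points, and let $X$ be the number of $f\in P\setminus B$ for which $E_f$ occurs. Every $f\notin B$ has $\mu(V(f))>1/p-\eta\geq0$, so it is enough to show that $X>0$ with high probability. For such $f$, \eqref{eq:B} gives $\PP(E_f)=(q+O(\eta))^j=(1+o(1))q^j$. Therefore
\[
\EE X=(1+o(1))|P|q^j\geq(1-o(1))\,p^{(1-\sigma/\tau)D},
\]
and in particular $|B|=o(\EE X)$.

Let $f,g\in P\setminus B$. Suppose first that $g\notin B+\F_pf$. As $B$ contains $0$ and is closed under scalars, $\subspan(f,g)$ has dimension $2$ and meets $B$ only in $0$. Lemma~\ref{lem:density} with $L=\{0\}$ gives $\mu(V(f,g))=p^{-2}+O(\eta)$, and so
\[
\PP(E_f\cap E_g)=\big(1-2p^{-1}+p^{-2}+O(\eta)\big)^j=(1+o(1))q^{2j}.
\]
For each $f$ there are at most $p|B|$ other choices of $g$, and for these we use the bound $\PP(E_f\cap E_g)\leq\PP(E_f)$. Summing over all pairs,
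\[
\EE X^2\leq(1+o(1))|P|^2q^{2j}+p|B|\,\EE X=(1+o(1))(\EE X)^2 .
\]
By Chebyshev's inequality, $\PP(X=0)=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

The probability of piercing is nondecreasing in $m$. We may therefore assume that
\[
m=(\lambda+o(1))\,p^{k(s-1)}D
\]
for a constant $\lambda>0$, and must show that this probability tends to $0$ if $\lambda<\tau$ and to $1$ if $\lambda>\tau$. In either case, fix $\sigma$ strictly between $\lambda$ and $\tau$.

We may also take $M=\{v_1,\dots,v_m\}$, where the $v_i$ are independent and uniform in $\F_p^n$. Indeed, these points are distinct with probability at least $1-m^2p^{-n}=1-o(1)$, and conditionally on this they form a uniformly random $m$-element set.

\subsection{Below the threshold}

Suppose that $\lambda<\sigma<\tau$. Let $W\leq\F_p^n$ be the subspace on which the first $k(s-1)$ coordinates vanish, and let $n':=n-k(s-1)$ be its dimension. Applying Lemma~\ref{lem:norm} to $s-1$ disjoint blocks of $k$ coordinates, we can write $W=V(g_1,\dots,g_{s-1})$ with each $g_i\in P$.

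The number of $i$ with $v_i\in W$ is binomial with mean $(\lambda+o(1))\binom{n'}k$. By \eqref{eq:hoeffding}, it is at most $\sigma\binom{n'}k$ with high probability. Given the set of these indices, the corresponding points are independent and uniform in $W\cong\F_p^{n'}$. So with high probability Proposition~\ref{prop:hyper} provides a polynomial $f$ of degree at most $k$ in the last $n'$ coordinates which has a zero in $W$ but none in $M\cap W$. Then $V(g_1,\dots,g_{s-1},f)$ belongs to $\cF_{k,s}$ and is disjoint from $M$.

\subsection{Above the threshold}

Suppose that $\tau<\sigma<\lambda$. We will use the inequality
\begin{equation}\label{eq:numerical}
(1-p^{-h})^{p^{k(h-1)}}\leq q^h\qquad\text{for all integers } h\geq1 .
\end{equation}
It is an equality for $h=1$. For $h\geq2$, since $k\geq2$ and $p\geq3$, the left side is at most $\exp(-p^{h-2})\leq e^{-h/2}\leq(2/3)^h\leq q^h$.

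Let $\cL$ be the family of subspaces $L\leq P$ which are spanned by at most $s$ elements of $B$ and have $V(L)\neq\emptyset$. By \eqref{eq:B}, $|\cL|\leq|B|^s=p^{o(D)}$. For $L\in\cL$, let $N_L$ be the number of $i$ with $v_i\in V(L)$. This is binomial, and by Lemma~\ref{lem:warning} its mean is at least $(\lambda+o(1))p^{k(s-\dim L-1)}D$. Hence, by \eqref{eq:hoeffding}, the inequality
\begin{equation}\label{eq:many}
N_L\geq\sigma p^{k(s-\dim L-1)}D
\end{equation}
fails with probability $e^{-\Omega(D)}$. The event $\cE$ that \eqref{eq:many} holds for every $L\in\cL$ therefore has probability $1-o(1)$.

Now let $S\leq P$ satisfy $\dim S\leq s$ and $V(S)\neq\emptyset$. Put
\[
L:=\subspan(S\cap B)\in\cL,\qquad h:=\dim S-\dim L .
\]
As $s-\dim L\geq h$, the event $\cE$ implies that $N_L\geq\sigma p^{k(h-1)}D>0$. If $h=0$ then $S=L$, so $\cE$ already implies that $M$ meets $V(S)$.

If $h\geq1$, then by Lemmas~\ref{lem:density} and~\ref{lem:warning} the set $V(S)$ occupies a proportion $p^{-h}+o(1)$ of $V(L)$. Given the set of $i$ with $v_i\in V(L)$, the corresponding $N_L$ points are independent and uniform in $V(L)$. Using \eqref{eq:numerical} and $q^\tau=1/p$, we obtain
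\begin{align*}
\PP\big(\cE\text{ and }M\cap V(S)=\emptyset\big)
&\leq\PP\big(N_L\geq\sigma p^{k(h-1)}D\text{ and }M\cap V(S)=\emptyset\big)\\
&\leq\big(1-p^{-h}+o(1)\big)^{\sigma p^{k(h-1)}D}\\
&\leq p^{(-h\sigma/\tau+o(1))D}.
\end{align*}
The space $S$ is spanned by $L$ and $h$ further polynomials, so at most $|\cL||P|^h=p^{(h+o(1))D}$ spaces $S$ have a given value of $h$. Since $\sigma>\tau$, we conclude that
\[
\PP(M\text{ does not pierce }\cF_{k,s})\leq\PP(\cE^c)+\sum_{h=1}^sp^{(h(1-\sigma/\tau)+o(1))D}=o(1).
\]
This proves Theorem~\ref{thm:main}. \qed

\end{document}
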